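\documentclass[letterpaper,twocolumn,pra,aps,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Time-optimal perfect transfer of a quantum register\\ in a qubit chain with tunable couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum processors need to move whole registers as well as single qubits. Here, we determine to leading order the shortest time in which an arbitrary $k$-qubit state can be transferred perfectly, and in its original order, between the ends of an excitation-conserving chain of $N\ge 2k$ qubits with tunable couplings bounded by $g$. This time is $\min_\theta[(N-k)\theta+k(\pi-\theta)]/(2g\sin\theta)+o(N)/g$. For every ratio $k/N<1/2$ it is shorter than the time $\pi N/4g$ of the standard perfect-transfer chain, and it approaches $N/2g$ as $k/N\to0$. The protocol carries the register as a train of partially filled packets and removes the remaining leakage exactly by a triangular matrix factorization. The matching lower bound allows arbitrary detunings and $ZZ$ interactions. The same time can be reached with fixed couplings by modulating only the qubit frequencies.
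\end{abstract}

\maketitle

\section{Introduction}

Quantum state transfer (QST) connects the distant parts of a processor whose qubits interact only with their neighbors~\cite{Bose}. Its duration sets how long the transferred state is exposed to decoherence. In a chain of $N$ qubits with exchange couplings bounded by $g$, sequential swaps take a time $\pi(N-1)/2g$. Couplings proportional to $\sqrt{j(N-j)}$ give perfect QST in about half that time, $\pi N/4g$~\cite{Christandl}, and no static chain is faster at end-to-end perfect QST~\cite{Yung}. Li \emph{et al.} realized this protocol for one qubit in a chain of four transmons, tuning the couplings by parametric frequency modulation~\cite{Li}. Later experiments reached six qubits with several excitations~\cite{Roy} and two-dimensional arrays~\cite{Xiang}.

A single qubit can be sent faster with additional resources. Wave packets and moving potentials give high-fidelity QST at a speed limited by the group velocity $2g$~\cite{Osborne,Murphy,Ashhab}. Encoding and heralding also evade the static limit~\cite{KayEnc,Xie}. Time-optimal couplings for one excitation have been computed for long chains under a sum-of-squares constraint~\cite{Stepanenko}, and for short chains under other constraints~\cite{Shamsutdinov}. Less is known for a register of many qubits. The wave-packet scheme of Ref.~\cite{Yadsan} is approximate and has a rate proportional to $N^{-1/3}$. Bounds on macroscopic transport~\cite{Faupin,VanVu} limit the velocity but do not use the exclusion between excitations. To our knowledge, the fastest exact scheme for an extensive register is still the chain of Ref.~\cite{Christandl}. It takes $\pi N/4g$ for every register size, and it delivers the qubits in reverse order with excitation-dependent signs~\cite{Albanese}.

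In this work, we find the optimal time for every register size, to leading order in $N$. We first state a speed limit that accounts for the exclusion between excitations. We next show that tunable couplings turn the chain into a conveyor that carries the largest current this limit allows. Finally, we give an algebraic calibration that makes the transfer exact, and we assemble a protocol that attains the limit. All results are analytical.

\section{Results}

\subsection{Theory and model system}

We consider qubits $Q_1,\dots,Q_N$ with the Hamiltonian ($\hbar=1$)
\begin{equation}\label{eq:H}
H(t)=\sum_{j=1}^{N-1}\left[J_j(t)\,\sigma^+_{j+1}\sigma^-_j+\text{H.c.}\right]+D(t),
\end{equation}
where $|J_j(t)|\le g$. The term $D(t)$ is any operator diagonal in the computational basis, such as detunings or $ZZ$ interactions. A \emph{protocol} is a piecewise continuous choice of $J_j(t)$ and $D(t)$.

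The effective Hamiltonian of Ref.~\cite{Li} has this form. With bare coupling $g_0$ and modulation indices $\alpha_j$, it has $|J_j|=g_0|\mathcal J_1(\alpha_j)\mathcal J_0(\alpha_{j-1})|$, where $\mathcal J_m$ are Bessel functions and $\alpha_0=0$. The drive phases set the phases of the $J_j$. Since $\mathcal J_0(1)\mathcal J_1(1)>1/3$, choosing the $\alpha_j\in[0,1]$ one after another produces every pattern with $|J_j|\le g_0/3$.

Let $1\le k\le N/2$ and $n=N-k$. Perfect QST of a $k$-qubit register means
\begin{equation}\label{eq:task}
\ket{\psi}\ket{0}^{\otimes n}\ \longrightarrow\ \ket{0}^{\otimes n}\ket{\psi}
\end{equation}
for every $k$-qubit state $\ket\psi$, up to a global phase. There is no encoding, decoding, or measurement. Let $T_{\min}$ be the infimum of the durations of such protocols, and define
\begin{equation}\label{eq:Tstar}
T_*=\min_{0<\theta<\pi}\frac{n\theta+k(\pi-\theta)}{2g\sin\theta}.
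\end{equation}

\begin{theorem}
(i) If a protocol of duration $T$ takes $\ket{1}^{\otimes k}\ket{0}^{\otimes n}$ to $\ket{0}^{\otimes n}\ket{1}^{\otimes k}$ with probability at least $1-\epsilon$, then
\[
T\ge(1-\epsilon)T_*-O(N^{1/3}\ln N)/g .
\]
(ii) Fix $\kappa_0>0$. For $k\ge\kappa_0N$, perfect QST is possible in time
\[
T_*+O(N^{5/6})/g ,
\]
with $D(t)$ consisting only of detunings of size $O(g)$.

\noindent(iii) Uniformly in $1\le k\le N/2$,
\[
T_{\min}=T_*+o(N)/g .
\]
This remains true if the couplings are fixed at $J_j=g$ and only the detunings, now of unrestricted size, are controlled.
\end{theorem}

With $\kappa=k/N$, the minimizer $\theta_*\in(0,\pi/2]$ of Eq.~\eqref{eq:Tstar} solves $\tan\theta_*-\theta_*=\pi\kappa/(1-2\kappa)$. The choice $\theta=\pi/2$ gives $\pi N/4g$, so the standard chain is slower than optimal for every $\kappa<1/2$. Evaluating Eq.~\eqref{eq:Tstar} gives $gT_*/N\approx0.543$, $0.660$, and $0.743$ at $\kappa=0.01$, $0.1$, and $0.25$, compared with $\pi/4\approx0.785$. At $\kappa=1/2$ the two times agree, but the register now arrives in its original order. In general $T_*\ge N/2g$, and for small $\kappa$,
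\begin{equation}\label{eq:small}
gT_*/N=\tfrac12+\tfrac14(3\pi\kappa)^{2/3}+O(\kappa).
\end{equation}

Equation~\eqref{eq:Tstar} has a simple interpretation. At filling $\rho=\theta/\pi$, the largest uniform current is $I=(2g/\pi)\sin\theta$, as in the melting of a domain wall~\cite{Antal}. Excitations then move right at speed $I/\rho$, and vacancies move left at speed $I/(1-\rho)$. The last qubit waits a time $k(1-\rho)/I$ for the vacancies to reach it and then travels for a time $n\rho/I$. Appendix~\ref{app:limit} proves part (i), which says that no protocol does better than this picture at its best filling.

We now construct the protocol of part (ii). We set $g=1$, and constants in this construction may depend on $\kappa_0$. When $D$ contains only detunings, the Jordan--Wigner transformation gives $H=\sum h_{xy}a_x^\dagger a_y$ with $h$ tridiagonal and $h_{j+1,j}=J_j$. Let $U$ be the single-particle propagator generated by $h$, and let $\ket x$ denote site $x$. It suffices to achieve
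\begin{equation}\label{eq:goal}
U\ket{x}=\ket{x+n},\qquad x=1,\dots,k .
\end{equation}
Indeed, computational basis states are ordered products $a^\dagger_{x_1}\cdots a^\dagger_{x_l}\ket{\mathrm{vac}}$. The shift preserves the order, so no signs appear and Eq.~\eqref{eq:task} follows.

\subsection{Fast transport through tunable couplings}

Short-range operations take little time. The next lemma combines the decomposition of Ref.~\cite{Clements} with an approximate form of the two-layer factorization of banded unitaries~\cite{Kitaev,Gross}. Let $\Pi_z$ project onto the sites $x\le z$, and let $\ind C=\Tr(C\Pi_zC^\dagger-\Pi_z)$.

\begin{lemma}\label{lem:local}
(a) Any unitary on $L$ consecutive sites is the propagator of a protocol on those sites of duration $O(L)$.

(b) Let $C$ be a unitary on a finite interval, or a unitary on $\mathbb Z$ with $\ind C=0$ whose entries decay faster than any power of $|x-y|$. Suppose $\|C-C_0\|\le\epsilon<1/100$, where $(C_0)_{xy}=0$ for $|x-y|\ge R$. Then a protocol on the same sites, of duration $O(R)$, implements $C$ with error $O(\epsilon)$. For $\epsilon=0$ it is exact.
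\end{lemma}

The proof is in Appendix~\ref{app:local}. All operator norms in this paper are spectral norms.

To build the conveyor, take an infinite chain and a large even integer $M$. Write each site as $x=cM+b$, with \emph{cell} $c\in\mathbb Z$ and \emph{lane} $b\in\{0,\dots,M-1\}$. Let $q_b=\pi(b+\frac12)/M$, and let $d_b$ be $2M\cos q_b$ rounded toward zero. By symmetry, $\sum_bd_b=0$. For a given $r\le M/2$, call the lanes $b<r$ \emph{fast} and the others \emph{slow}. Let $b^+$ be the cyclic successor of $b$ within its own class, and define the permutation
\begin{equation}\label{eq:W}
W\ket{c,b}=\ket{c+d_b,\,b^+}.
\end{equation}

\begin{lemma}\label{lem:step}
There is a protocol on $\mathbb Z$ of duration $t_0=M^2+O(M^{7/6})$ whose propagator differs from $W$ by $O(M^{-p})$ for every $p$.
\end{lemma}

In this \emph{step}, each lane is converted into wave packets of one group velocity, all couplings are held at full strength for a time $M^2$, and the dispersion is undone locally (Appendix~\ref{app:step}). The cycling $b\to b^+$ gives all lanes of a class the same mean velocity. With $\rho=r/M$, the number of fast modes that cross a cell boundary in one step is
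\begin{equation}
\Phi=\sum_{b<r}d_b=\frac2\pi M^2\sin\pi\rho+O(M).
\end{equation}
Fast modes therefore move right, and slow modes move left, at the mean speeds
\begin{equation}\label{eq:v}
v_+=\frac{\Phi}{\rho\,t_0},\qquad v_-=\frac{\Phi}{(1-\rho)\,t_0}.
\end{equation}
We take $M$ to be an even integer nearest to $N^{1/5}$, and $r=\lfloor M\theta_*/\pi\rfloor$. Since $\theta_*$ is bounded away from zero for $k\ge\kappa_0N$,
\begin{equation}\label{eq:time}
\frac{k}{v_-}+\frac{n}{v_+}=T_*+O(NM^{-5/6})=T_*+O(N^{5/6}).
\end{equation}

\subsection{Calibration and performance of perfect QST}

The conveyor leaves a small leakage. The following calibration removes it, at a relative cost that does not depend on the chain length. The underlying action of triangular matrices is known from the QR description of the Toda flow~\cite{Symes} and from the theory of locally convex curves~\cite{Goulart}.

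\begin{lemma}\label{lem:dress}
On $m+n$ sites, let $P$ and $P'$ project onto the first and the last $m$ sites. Suppose a protocol of duration $T$ has leakage $\delta=\|(1-P')U(T)P\|<1$. Then there is a tridiagonal Hamiltonian with zero leakage at time $T$ and with couplings
\begin{equation}
\tilde J_j(t)=s_j(t)J_j(t),\qquad 0<s_j(t)\le\frac{1+\delta}{1-\delta}.
\end{equation}
Its detunings are at most $\frac{1+\delta}{1-\delta}\|h(t)\|$ in modulus.
\end{lemma}

\emph{Proof.} Let $\mathcal V$ be the image under $U(T)^\dagger$ of the span of the first $n$ sites. Each $\xi\in\mathcal V$ satisfies $\|P\xi\|\le\delta\|\xi\|$. Hence $\mathcal V$ is the graph of a map $Y$ from the last $n$ sites to the first $m$ sites, with $\|Y\|\le\delta/\sqrt{1-\delta^2}$. Factor
\begin{equation}\label{eq:RQ}
U(t)Z=\Gamma(t)\,\tilde U(t),\qquad Z=\begin{pmatrix}1&Y\\0&1\end{pmatrix},
\end{equation}
with $\tilde U$ unitary and $\Gamma$ upper triangular with positive diagonal. This factorization is unique and depends smoothly on $U$. Since $Z$ is itself triangular, $\tilde U(0)=1$.

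The matrix $U(T)Z$ maps the span of the last $n$ sites onto that of the first $n$ sites, which $\Gamma^{-1}$ preserves. So $\tilde U(T)$ does the same. By unitarity it maps the first $m$ sites onto the last $m$ sites.

The generator of $\tilde U$ is
\begin{equation}
\tilde h=i\dot{\tilde U}\tilde U^{-1}=\Gamma^{-1}h\Gamma-i\Gamma^{-1}\dot\Gamma .
\end{equation}
It vanishes below the first subdiagonal and is Hermitian, so it is tridiagonal. Its entries are
\[
\tilde J_j=J_j\,\Gamma_{jj}/\Gamma_{j+1,j+1},\qquad \tilde h_{jj}=\operatorname{Re}(\Gamma^{-1}h\Gamma)_{jj}.
\]
The $\Gamma_{jj}$ are eigenvalues of $\Gamma$ and lie between its extreme singular values, which are those of $Z$. The ratio of these singular values is at most $(1+\|Y\|)^2\le(1+\delta)/(1-\delta)$. Both bounds follow. $\square$

The calibration never turns on a coupling that was off. This lets us move one packet exactly while using only a moving strip of the chain (Appendix~\ref{app:packet}).

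\begin{lemma}\label{lem:packet}
Let $m=\Theta(N^{4/5})$. On the sites $1,\dots,m+n$, there is a Hamiltonian with couplings at most $1+O(N^{-2})$ and detunings $O(1)$ that maps the span of the first $m$ sites exactly onto that of the last $m$ sites in time
\[
T_m=m/v_-+n/v_++O(M^3).
\]
At time $t$, this Hamiltonian and the $m$ transported modes are supported in the strip
\begin{equation}\label{eq:strip}
-m\,v_+/v_--E\le x-v_+t\le m+E,
\end{equation}
where $E=O(M^3)$ is positive.
\end{lemma}

To prove part (ii), divide the register into $K=\lceil k/N^{4/5}\rceil$ packets whose sizes $m_i$ differ by at most one, numbered from the right. Packet $i$ starts on the sites $o_i+1,\dots,o_i+m_i$, so $o_{i+1}+m_{i+1}=o_i$. Apply Lemma~\ref{lem:packet} to it on the sites $o_i+1,\dots,o_i+m_i+n$, with a common $E$, starting at the times
\begin{equation}
t_1=0,\qquad t_{i+1}=t_i+m_i/v_-+3E/v_+ .
\end{equation}
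The right edge of strip $i+1$ then stays a distance $E$ behind the left edge of strip $i$, so moving packets never share a site. A waiting packet lies to the left of all sites used by earlier packets. The packets arrive in order because $m_i\gg M^3$, and one that has arrived lies to the right of all sites used by later packets. Under the sum of the $K$ Hamiltonians, each packet therefore evolves exactly as it would alone.

After the last arrival, each packet occupies its target block up to a known $m_i\times m_i$ unitary. We undo these unitaries in parallel by Lemma~\ref{lem:local}(a), which gives Eq.~\eqref{eq:goal}. The total duration is
\begin{equation}
k/v_-+n/v_++O(KM^3+N^{4/5})=T_*+O(N^{5/6}),
\end{equation}
by Eq.~\eqref{eq:time} and $KM^3=O(N^{4/5})$. Slowing the whole evolution by a factor $1+O(N^{-2})$ restores $|J_j|\le1$. This proves part (ii).

For part (iii), it remains to treat $k<\kappa_0N$. Transfer a register padded to $k'=\lceil\kappa_0N\rceil$ qubits, and then shift the state within the last $k'$ sites by Lemma~\ref{lem:local}(a). By Eq.~\eqref{eq:small}, this takes a time $N/2+O(\kappa_0^{2/3}N)+o(N)$, with an absolute constant in the $O$ term. Since $T_*\ge N/2$ and $\kappa_0$ is arbitrary, part (i) gives $T_{\min}=T_*+o(N)$. Fixed couplings are treated in Appendix~\ref{app:freq}.

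\section{Conclusion}

In conclusion, Eq.~\eqref{eq:Tstar} is the optimal time for perfect QST of a register along an excitation-conserving chain, to leading order. It improves on the protocol realized in Ref.~\cite{Li} by a factor that grows to $\pi/2$ for small $k/N$, and it delivers an extensive number of qubits in order. Accepting a small error probability changes this time by at most a proportionally small fraction.

The result is asymptotic. We have not optimized the correction term and claim no advantage for a chain of a few qubits. The model omits decoherence, higher transmon levels, counter-rotating terms, and limits on the control bandwidth. Lemma~\ref{lem:dress} holds at every chain length, so it can also be used to make numerically designed pulses exact.

\appendix

\section{Speed limit}\label{app:limit}

We follow a moving cutoff observable, as in Ref.~\cite{Faupin}, and bound its growth with the exclusion principle. Set $g=1$ and $\lambda=N^{-1/3}$. Choose $w\in\{\lceil N^{1/3}\ln N\rceil,\lceil N^{1/3}\ln N\rceil+1\}$ such that $v=(n-k-2w)/T\ne0$. For $j\in\mathbb Z$, define
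\begin{align*}
x_0(t)&=k+w+\tfrac12+vt,\\
\phi_j&=\tfrac12[1+\tanh\lambda(j-x_0)],\\
\beta_j&=\operatorname{sech}\lambda(j-x_0).
\end{align*}
With $\gamma=\lambda^{-1}\sinh\lambda$, these satisfy the identities
\begin{equation}
\phi_{j+1}-\phi_j=\tfrac{\lambda\gamma}{2}\beta_j\beta_{j+1},\qquad \dot\phi_j=-\tfrac{\lambda v}{2}\beta_j^2 .
\end{equation}

Let $X=\sum_{j=1}^N\phi_ja_j^\dagger a_j$ and $G_{xy}=\langle a_y^\dagger a_x\rangle$. Every state, Gaussian or not, has $0\le G\le1$. The term $D(t)$ commutes with $X$, and the current through bond $j$ is at most $2|G_{j,j+1}|$ in modulus. Conjugate $G$ by a diagonal unitary so that $G_{j,j+1}\ge0$, and extend it by zero to $\mathbb Z$. With $S\ket x=\ket{x+1}$ and $\beta=\operatorname{diag}(\beta_j)$,
\begin{equation}
\frac{d\langle X\rangle}{dt}\le\frac\lambda2\Tr(G\beta\mathcal K\beta),\qquad \mathcal K=\gamma(S+S^\dagger)-v .
\end{equation}
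Let $\mathcal K_+$ be the positive part of $\mathcal K$. All its diagonal entries equal
\begin{equation}
\mu=\frac1\pi\int_0^\pi(2\gamma\cos q-v)_+\,dq=\frac{2\gamma\sin\theta-v\theta}{\pi}
\end{equation}
for some $\theta\in[0,\pi]$. Since $0\le G\le1$,
\[
\Tr(G\beta\mathcal K\beta)\le\Tr(\beta\mathcal K_+\beta)=\mu\sum_{j\in\mathbb Z}\beta_j^2 .
\]
The displacement $vT$ is an integer, so the following sum telescopes:
\[
\frac\lambda2\int_0^T\!\sum_{j\in\mathbb Z}\beta_j^2\,dt=\frac1v\sum_{j\in\mathbb Z}[\phi_j(0)-\phi_j(T)]=T .
\]
Thus $\langle X\rangle$ increases by at most $\mu T$.

On the other hand, $e^{-2\lambda w}\le N^{-2}$ gives $\phi_j(0)\le N^{-2}$ for $j\le k$ and $\phi_j(T)\ge1-N^{-2}$ for $j>n$. So $\langle X\rangle$ increases by at least $(1-\epsilon')k$, where $\epsilon'=\epsilon+2N^{-2}$. Writing $\Xi=n\theta+k(\pi-\theta)$, we obtain
\begin{equation}
2\gamma T\sin\theta\ge\Xi-2w\theta-\pi\epsilon'k\ge\Big(1-\epsilon'-\frac{4w}{N}\Big)\Xi .
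\end{equation}
The last step uses $\Xi\ge N\theta/2$ and $\Xi\ge\pi k$, both of which follow from $n\ge k$. If the bracket is positive, then $\sin\theta>0$ and
\[
T\ge(1-\epsilon'-4w/N)\,T_*/\gamma .
\]
Otherwise this inequality is trivial. Part (i) follows from $\gamma=1+O(N^{-2/3})$ and $T_*\le\pi N/4$.

\section{Local operations}\label{app:local}

Every $L\times L$ unitary is a product of a diagonal unitary and at most $L$ layers of disjoint unitaries on pairs of neighboring modes~\cite{Clements}. Each two-mode unitary is a rotation by at most $\pi/2$ between two diagonal unitaries. It takes a time $O(1)$ with couplings and detunings at most 1. This proves Lemma~\ref{lem:local}(a).

For part (b), note first that $\ind C$ is independent of $z$, because $\Pi_z-\Pi_{z'}$ has finite rank. It is additive under products and vanishes on a finite interval. We use the fact that two orthogonal projections $P,Q$ with $P-Q$ of trace class and $\|P-Q\|<1$ satisfy $\Tr(P-Q)=0$~\cite{Avron}.

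For $z\in2R\mathbb Z$, let $E_z$ project onto the available sites in $(z-R,z+R]$, and put $P_z=C\Pi_zC^\dagger$. We have $P_z-\Pi_z=[C,\Pi_z]C^\dagger$ and $(1-E_z)[C_0,\Pi_z]=0$. Hence $\|(1-E_z)(P_z-\Pi_z)\|\le2\epsilon$. By Hermiticity, $P_z$ is within $4\epsilon$ of
\[
\Pi_z+E_z(P_z-\Pi_z)E_z .
\]
Let $\hat P_z$ be the spectral projection of this operator onto eigenvalues above $1/2$. It commutes with $E_z$, equals $\Pi_z$ outside the range of $E_z$, and satisfies $\|\hat P_z-P_z\|\le8\epsilon$. Therefore $\Tr(\hat P_z-\Pi_z)=\ind C=0$, and a unitary on the range of $E_z$ conjugates $\hat P_z$ to $\Pi_z$.

Let $V_1$ be the direct sum of these unitaries. Then $\|[V_1C,\Pi_z]\|\le8\epsilon$ for all $z\in2R\mathbb Z$. With respect to the staggered blocks $(z,z+2R]$, the operator $V_1C_0$ is block pentadiagonal, and each off-diagonal block has norm at most $9\epsilon$. So $V_1C$ is within $37\epsilon$ of a block-diagonal operator, and within $74\epsilon$ of its unitary polar factor $V_2$. The product $V_1^\dagger V_2$ approximates $C$ and consists of two layers of blocks of size at most $2R$. Part (a) completes the proof.

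\section{The conveyor step}\label{app:step}

We prove Lemma~\ref{lem:step} using the local cosine basis of Coifman and Meyer~\cite{Coifman}. Fix a smooth $\zeta\ge0$ with $\zeta(y)=0$ for $y\le-\frac12$ and $\zeta(y)^2+\zeta(-y)^2=1$. Set
\begin{equation}
w_{c,b}(x)=\sqrt{2/M}\,\zeta(y)\,\zeta(1-y)\cos(Mq_by),
\end{equation}
where $y=(x-cM+\frac12)/M$.

The map $F:\ket{c,b}\mapsto w_{c,b}$ is a product of two layers of unitary blocks of size $M$. The first layer applies the orthogonal matrix $\sqrt{2/M}\cos[q_b(l+\frac12)]$, $0\le l,b<M$, in each cell. The second acts on each pair of sites $\ket\pm$ at distances $\pm yM$ from a cell boundary, $0<y<\frac12$, as $\ket\pm\mapsto\zeta(y)\ket\pm\pm\zeta(-y)\ket\mp$. The product equals $F$ because $\cos(Mq_by)$ is even about $y=0$ and odd about $y=1$.

The uniform couplings $J_j=i$, applied for a time $M^2$, give $U_0=\exp[M^2(S-S^\dagger)]$. This multiplies the Fourier transform $\hat w(q)=\sum_xw(x)e^{-iqx}$ by $e^{-2iM^2\sin q}$. For $|q|\le\pi$, put $\xi_b=M\big||q|-q_b\big|$. Repeated summation by parts gives, for all $l$ and $p$,
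\begin{equation}\label{eq:what}
|\partial_q^l\hat w_{0,b}|\le A_{l,p}\,M^{l+1/2}(1+\xi_b)^{-p}.
\end{equation}
Here and below, the constants $A$ are independent of $M$ and of the cell and lane indices. We have
\[
\langle w_{c',b'}|U_0|w_{c,b}\rangle=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,e^{iM(c'-c-d_b)q}f(q),
\]
where $f=e^{i\chi}\,\hat w_{0,b}\,\hat w_{0,b'}^*$ is smooth and $2\pi$-periodic, and $\chi=Md_bq-2M^2\sin q$.

The phase obeys $|\chi'|\le M(1+2\xi_b)$ and $|\chi^{(l)}|\le2M^l$ for $l\ge2$. Also $\xi_b+\xi_{b'}\ge\pi|b-b'|$ and $\int M(1+\xi_b)^{-2}dq\le4$. Together with Eq.~\eqref{eq:what}, these bounds give
\[
\int|f^{(l)}|\,dq\le A'_{l,p}\,M^l(1+|b-b'|)^{-p}.
\]
Integration by parts then yields
\begin{equation}\label{eq:decay}
|\langle w_{c',b'}|U_0|w_{c,b}\rangle|\le\frac{A_p\,(1+|b-b'|)^{-p}}{(1+|c'-c-d_b|)^{p}} .
\end{equation}

Define $\Lambda\ket{c,b}=\ket{c+d_b,b}$ and $C=\Lambda^\dagger F^\dagger U_0F$. Since $|d_b-d_{b'}|\le2\pi|b-b'|+2$, Eq.~\eqref{eq:decay} implies
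\[
|C_{xy}|\le A'_p\,(1+|x-y|/M)^{-p}.
\]
By the Schur test, deleting the entries with $|x-y|\ge R=\lceil M^{7/6}\rceil$ changes $C$ by less than any power of $1/M$.

Each factor of $C$ has index zero. For $F$ this follows from its finite blocks. For $\Lambda$ the index is $\sum_bd_b=0$. For $U_0$, the derivative of the index with respect to the evolution time is $\Tr[S-S^\dagger,\Pi_z]=0$. Lemma~\ref{lem:local}(b) therefore implements $C^\dagger$ in time $O(R)$, with an error smaller than any power of $1/M$. Finally,
\[
\Lambda=F^\dagger U_0FC^\dagger,
\]
and $W$ is $\Lambda$ followed by a permutation within each cell. That permutation, $F$, and $F^\dagger$ each take a time $O(M)$. The total is $M^2+O(R)$.

\section{Transfer of one packet}\label{app:packet}

We prove Lemma~\ref{lem:packet}, with $L=m+n$ and $N$ large. A \emph{configuration} $\Omega$ is a set of occupied sites, with projector $P_\Omega$. The leakage of a propagator $U$ from $\Omega$ to $\Omega'$ is $\|(1-P_{\Omega'})UP_\Omega\|$. It is subadditive under composition. For configurations of equal size in a finite chain, it equals the leakage of $U^\dagger$ from $\Omega'$ to $\Omega$.

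\emph{Restricting a step to an interval.} Let $\ell=22M^2$ and $\Omega'=W\Omega$. Switch off the step protocol outside an interval $\mathcal I$ of at most $N$ sites. Suppose that, for each end of $\mathcal I$, the sites within distance $\ell$ of it are all occupied in both $\Omega$ and $\Omega'$, or all empty in both.

Expand $\bra yU\ket x$ in a Dyson series in the couplings, treating the detunings exactly. The term of order $l$ is a sum over paths of $l$ hops and is at most $(2t_0)^l/l!$. For $x\in\Omega\cap\mathcal I$ and $y\in\mathcal I\setminus\Omega'$, no path of fewer than $\ell$ hops from $x$ to $y$ crosses an end of $\mathcal I$. Since $t_0\le2M^2$, the restriction changes this matrix element by at most
\[
2\sum_{l\ge\ell}(2t_0)^l/l!\le4\cdot2^{-\ell}.
\]
The restricted step thus has leakage $O(M^{-p})$ from $\Omega\cap\mathcal I$ to $\Omega'\cap\mathcal I$, for every $p$.

\emph{Motion under $W$.} Fast sites remain fast and never move to a cell on their left. Slow sites remain slow. A complete cycle through the fast lanes advances a mode by $\Phi$ cells, and a complete cycle through the slow lanes moves it back by $\Phi$ cells. An incomplete cycle has fewer than $M$ steps, each of at most $2M$ cells. So, after steps of total duration $t$, fast modes have moved by $v_+t$ and slow modes by $-v_-t$, up to an error of at most $B=O(M^3)$. We take $B\ge2\ell$. Note that $1+v_+/v_-=1/\rho$.

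\emph{Rearranging a packet.} Call a configuration of $m$ sites a \emph{packet at $z$} if its $i$th occupied site is at $z+i/\rho+O(B)$ for all $i$. Any two packets at $z$ lie in a common interval of the chain with ends $z+O(B)$ and $z+m/\rho+O(B)$. In that interval, the $i$th empty site of either one is at $z+i/(1-\rho)+O(B)$. The permutation that matches occupied sites in order, and empty sites in order, thus has range $O(B)$. By Lemma~\ref{lem:local}(b), it converts one packet into the other exactly in time $O(B)$.

\emph{Emission.} Follow the configuration $(-\infty,m]$ under $W$. At time $t$, the fast sites are occupied up to $m+v_+t$ and the slow sites up to $m-v_-t$, with an uncertainty $B$ at each front. Apply steps as long as they end with $m-v_-t\ge2B$. Restrict the step starting at time $t$ to $\mathcal I=[1,m+v_+t+3B]$, which lies in the chain because $m\ll n$.

The neighborhood of the left end of $\mathcal I$ is full and that of the right end is empty, so the restriction estimate applies. No net current crosses the left end because $\sum_bd_b=0$. The chain therefore keeps $m$ occupied sites. This stage lasts $m/v_-+O(B)$. At its end, the fast sites are occupied up to $m/\rho+O(B)$ and the slow sites up to $O(B)$. This is a packet at $0$.

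\emph{Flight.} Rearrange the packet into the first $m$ fast sites beyond $3B$. Apply steps, each restricted to the interval that extends $2B$ beyond the outermost occupied sites, as long as this interval fits in the chain. After a time $(L-m/\rho)/v_++O(B)$, the configuration is a packet at $L-m/\rho$.

\emph{Absorption.} The mirror image of the emitted configuration is also a packet at $L-m/\rho$. Rearrange into it, and run the mirror image of the emission backward, with the sign of $h$ reversed. The final configuration is $\{n+1,\dots,L\}$.

The total duration is
\[
\frac{2m}{v_-}+\frac{L-m/\rho}{v_+}+O(B)=\frac m{v_-}+\frac n{v_+}+O(B).
\]
Emission and flight use only sites in the strip \eqref{eq:strip}, for some $E=O(B)$. Up to $O(B)$, the strip is invariant under $(x,t)\mapsto(L+1-x,T_m-t)$, so the same holds for absorption. We enlarge $E$ so that the left edge of the strip is at most $n$ at time $T_m$.

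There are $O(N)$ steps, so a large $p$ makes the total leakage $O(N^{-2})$. Lemma~\ref{lem:dress} removes it, and the new couplings still vanish outside the strip. Now consider any of the $m$ transported modes. A site to the right of the strip was initially empty and has not yet been coupled, so its amplitude is zero. A site to the left of the strip is never coupled again and is not a target site. The modulus of its amplitude is constant from then on and vanishes at $T_m$, so it is zero as well. The modes thus stay in the strip, and the detunings outside it can be set to zero.

\section{Frequency modulation alone}\label{app:freq}

Call a protocol \emph{fixed} if $J_j=g$ and its detunings are piecewise constant. We show that the single-particle propagator $V$ of any protocol of duration $T$ is exactly that of a fixed protocol of duration at most $T+3\eta$, for every $\eta>0$. The argument is the standard relaxation argument of control theory. Since part (i) applies to fixed protocols, this completes part (iii).

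First, a short and strong detuning pulse approximates any diagonal unitary. Conjugation by diagonal unitaries gives couplings $ge^{i\varphi_j}$ with arbitrary phases, and every $J_j$ with $|J_j|\le g$ is the average of two such numbers. By the Trotter formula, the propagator of any protocol of duration $T'$ is a limit of propagators of fixed protocols of duration at most $T'+\eta$.

Second, let $h_0$ be the uniform hopping matrix. The matrices $ih_0$ and $i\ket j\bra j$ generate $\mathfrak u(N)$, because a double commutator with two neighboring site projectors isolates one bond. Krener's theorem states that, if the admissible vector fields generate the full tangent space as a Lie algebra, the set reachable in time at most $\eta$ has nonempty interior~\cite{Krener}. So the propagators of fixed protocols of duration at most $\eta$ contain a nonempty open set $\mathcal O\subset U(N)$.

For $O\in\mathcal O$, reversing time and the sign of $h$ shows that $O^{-1}V$ is the propagator of a protocol of duration at most $T+\eta$. By the first step, the open set $\mathcal O^{-1}V$ contains the propagator $V'=O^{-1}V$ of some fixed protocol of duration at most $T+2\eta$. Then $V=OV'$ is the required fixed protocol. This argument involves no residual averaging error, but it gives no bound on the size of the detunings.

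\begin{thebibliography}{99}
\bibitem{Bose} S. Bose, Phys. Rev. Lett. \textbf{91}, 207901 (2003).
\bibitem{Christandl} M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. \textbf{92}, 187902 (2004).
\bibitem{Yung} M.-H. Yung, Phys. Rev. A \textbf{74}, 030303(R) (2006); A. Kay, W. Xie, and C. Tamon, arXiv:1609.01854.
\bibitem{Li} X. Li \emph{et al.}, ``Perfect quantum state transfer in a superconducting qubit chain with parametrically tunable couplings,'' Phys. Rev. Applied \textbf{10}, 054009 (2018), arXiv:1806.03886.
\bibitem{Roy} F. A. Roy \emph{et al.}, ``Parity-dependent state transfer for direct entanglement generation,'' Nat. Commun. (2025), doi:10.1038/s41467-025-57818-2.
\bibitem{Xiang} L. Xiang \emph{et al.}, Nat. Commun. \textbf{15}, 4918 (2024).
\bibitem{Osborne} T. J. Osborne and N. Linden, Phys. Rev. A \textbf{69}, 052315 (2004).
\bibitem{Murphy} M. Murphy, S. Montangero, V. Giovannetti, and T. Calarco, Phys. Rev. A \textbf{82}, 022318 (2010).
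\bibitem{Ashhab} S. Ashhab, P. C. de Groot, and F. Nori, Phys. Rev. A \textbf{85}, 052327 (2012).
\bibitem{KayEnc} A. Kay, Phys. Rev. A \textbf{109}, 042408 (2024).
\bibitem{Xie} W. Xie, A. Kay, and C. Tamon, Phys. Rev. A \textbf{108}, 012408 (2023).
\bibitem{Stepanenko} A. A. Stepanenko, K. S. Chernova, and M. A. Gorlach, arXiv:2501.11933.
\bibitem{Shamsutdinov} M. S. Shamsutdinov, E. S. Lebedeva, A. A. Stepanenko, and M. A. Gorlach, arXiv:2611.41638.
\bibitem{Yadsan} H. Yadsan-Appleby and T. J. Osborne, ``Achievable qubit rates for quantum information wires,'' arXiv:1102.2427.
\bibitem{Faupin} J. Faupin, M. Lemm, and I. M. Sigal, Phys. Rev. Lett. \textbf{128}, 150602 (2022).
\bibitem{VanVu} T. Van Vu, T. Kuwahara, and K. Saito, Quantum \textbf{8}, 1483 (2024).
\bibitem{Albanese} C. Albanese, M. Christandl, N. Datta, and A. Ekert, Phys. Rev. Lett. \textbf{93}, 230502 (2004).
\bibitem{Antal} T. Antal, Z. R\'acz, A. R\'akos, and G. M. Sch\"utz, Phys. Rev. E \textbf{59}, 4912 (1999).
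\bibitem{Clements} W. R. Clements, P. C. Humphreys, B. J. Metcalf, W. S. Kolthammer, and I. A. Walmsley, Optica \textbf{3}, 1460 (2016).
\bibitem{Kitaev} A. Kitaev, Ann. Phys. \textbf{321}, 2 (2006), Appendix C.
\bibitem{Gross} D. Gross, V. Nesme, H. Vogts, and R. F. Werner, Commun. Math. Phys. \textbf{310}, 419 (2012).
\bibitem{Symes} W. W. Symes, Physica D \textbf{4}, 275 (1982).
\bibitem{Goulart} V. Goulart and N. C. Saldanha, ``Locally convex curves and the Bruhat stratification of the spin group,'' Israel J. Math. \textbf{242}, 565 (2021).
\bibitem{Avron} J. Avron, R. Seiler, and B. Simon, J. Funct. Anal. \textbf{120}, 220 (1994).
\bibitem{Coifman} R. R. Coifman and Y. Meyer, C. R. Acad. Sci. Paris S\'er. I \textbf{312}, 259 (1991).
\bibitem{Krener} A. J. Krener, SIAM J. Control \textbf{12}, 43 (1974); V. Jurdjevic, \emph{Geometric Control Theory} (Cambridge University Press, 1997), Chap. 3.
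\end{thebibliography}

\end{document}
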